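\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Open Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Imm}{\mathrm{Imm}}
\newcommand{\Diffp}{\operatorname{Diff}^+(S^1)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Om}{\Omega}
\newcommand{\Th}{\Theta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\x}{\times}
\newcommand{\p}{\partial}
\allowdisplaybreaks

\title[Weighted symplectic structures on space curves]{Degeneracy and non-degeneracy of weighted symplectic structures on the space of space curves}
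\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bauer, Ishida and Michor constructed closed 2-forms on the shape space of space curves by inserting a weight into the Liouville form of the Marsden-Weinstein structure. They proved non-degeneracy for conformal weights and asked about curvature weights. We classify the weights depending on the length, the squared curvature and finitely many of its derivatives that give a symplectic form. All of them depend on the length alone, and their forms are copies of the Marsden-Weinstein form. In particular the weight $1+\ka^2$ gives a degenerate form. We show that this form is nevertheless non-degenerate on an open dense set, and we determine all weights $\Phi(\ka^2)$ whose form is generically non-degenerate. Finally, we construct rotation invariant weights of every order $N\ge2$ that are symplectic on the whole shape space.
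\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Motivation and background:}
The shape space $B_i=\Imm(S^1,\R^3)/\Diffp$ of oriented closed space curves carries the Marsden-Weinstein (MW) symplectic form \cite{MW}, for which the binormal flow is Hamiltonian. For recent work on this form and on its analogues for other singular vorticities see \cite{GJC,KMV}. Bauer, Ishida and Michor \cite{BIM} proposed to deform it by means of the Riemannian metrics of shape analysis \cite{MM06,MM07}. For a metric $\int f_c\langle h,k\rangle ds$ with a positive weight $f_c$, their construction gives
\begin{equation}\label{eq:def}
\Th^f_c(h)=\int_{S^1}f_c\det(c,D_sc,h)\,ds,\qquad \Om^f=-d\Th^f .
\end{equation}
The form $\Om^f$ descends to a closed form $\bar\Om^f$ on $B_i$, and $f=1$ gives three times the MW form. The difficulty is to decide whether $\bar\Om^f$ is non-degenerate.

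The main theorem of \cite{BIM}, Theorem 3.2, treats conformal factors, that is, weights which are constant along each curve. (We use the numbering of the arXiv version.) The Michor-Mumford weight $1+\ka^2$ is left undecided in \cite[Open Problem 5.4]{BIM}. In \cite[Open Problem 5.5]{BIM} it is conjectured that every weight depending pointwise on finitely many derivatives of $c$ gives a symplectic form, unless $\Th^f$ is scale invariant. We know of no later progress on these questions.

\subsection*{Main contributions:}
Our main result, Theorem \ref{thm:main}, decides non-degeneracy for all smooth positive weights
\[
f=\Phi(\ell,\ka^2,D_s\ka^2,\dots,D_s^n\ka^2),\qquad n\ge0,
\]
where $\ell$ is the length and $\ka$ the curvature. \emph{The form $\bar\Om^f$ is symplectic if and only if $\Phi$ depends on $\ell$ alone and $3\Phi+\ell\Phi_\ell$ has no zero.} If $\Phi$ depends on any other variable, then the kernel has arbitrarily large dimension at suitable embedded curves of every knot type. This answers Open Problem 5.4 of \cite{BIM} in the negative and disproves the conjecture in Open Problem 5.5. The same degeneracy holds for the translation invariant weights of order at least three that are coercive in their highest derivative (Theorem \ref{thm:top}).

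We then prove the conjecture in a generic form for curvature weights. By Theorem \ref{thm:generic}, \emph{the form $\bar\Om^{\Phi(\ka^2)}$ is non-degenerate on a residual set if and only if the weight does not agree with a scale invariant weight $C\ka^3$ on any interval of curvatures.} For $1+\ka^2$ it is non-degenerate on an open dense set. If the weight may depend on the position of the curve, then there are polynomial, rotation invariant weights of every order $N\ge2$ that are symplectic on all of $B_i$ (Theorem \ref{thm:new}).

We also observe that $\Om^f$ is always the pullback of $3\Om^{\rm MW}$ under $c\mapsto f_c^{1/3}c$. For conformal factors this gives the exact degeneracy locus, and it shows that the symplectic forms of \cite[Theorem 3.2(a)]{BIM} are symplectomorphic to the MW form on open subsets of $B_i$. As a consequence we answer the question on length weights in \cite[Open Problem 4.10]{BIM}.

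Several ideas are borrowed. Testing $\Om^f$ against radial fields $ac$ is the method of \cite{BIM}, and for $f=1+\ka^2$ the operator $P$ below appears in their Open Problem 5.4. Rescaling a Liouville form by moving along its Liouville field is standard in contact geometry, see e.g.\ \cite{Gei}. Lemma \ref{lem:count} is an elementary index count for singular differential equations in the spirit of \cite{Mal}; we prove it in full.

\subsection*{Future directions:}
Our degeneracy results suggest that no non-constant local weight which is invariant under Euclidean motions gives a symplectic form. We do not prove this in full generality: some weights involving the torsion remain undecided, see Open Problem \ref{q:open}. Generic non-degeneracy is proved here for the weights $\Phi(\ka^2)$, but not for those involving derivatives of the curvature.

\subsection*{Structure of the article:}
Section \ref{sec:radial} gives a scalar criterion for non-degeneracy, and Section \ref{sec:conf} treats conformal factors. Section \ref{sec:deg} contains the classification. Section \ref{sec:gen} proves generic non-degeneracy, and Section \ref{sec:new} constructs the symplectic structures of higher order.

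\section{Weighted Liouville forms and the radial operator}\label{sec:radial}

\subsection*{Curves and weights}
We write $\Imm=\Imm(S^1,\R^3)$, with the $C^\infty$ topology, and denote the arclength derivative $D_s=|c_\theta|^{-1}\p_\theta$ by a prime. Along a curve $c$ we set
\begin{gather*}
T=c',\qquad K=c'',\qquad y=\ka^2=|K|^2,\qquad w=c\x T,\\
\sigma=\langle c,T\rangle,\qquad c^\perp=c-\sigma T,\qquad m=\langle c,K\rangle=\sigma'-1 .
\end{gather*}
The derivative at $c$ in the direction $h$ is written $D_{c,h}$. With $e=\langle h',T\rangle$ one has, see \cite{BIM},
\begin{equation}\label{eq:var}
D_{c,h}ds=e\,ds,\qquad D_{c,h}D_s=-eD_s,\qquad D_{c,h}y=2\langle h'',K\rangle-4ye .
\end{equation}

A \emph{weight} is a smooth map $f\colon\Imm\to C^\infty(S^1,\R_{>0})$ with $f_{c\circ\varphi}=f_c\circ\varphi$ for $\varphi\in\Diffp$. It is \emph{local} if $f_c=\rho(c,c',\dots,c^{(N)})$ for a smooth function $\rho$; the least such $N$ is its \emph{order}. The fields $bT$ with $b\in C^\infty(S^1)$ are called \emph{vertical}. The kernel of $\bar\Om^f$ at $c$ is the kernel of $\Om^f_c$ modulo vertical fields, and we call $\bar\Om^f$ \emph{symplectic} if this kernel is zero at every $c$. We do not consider the additional condition of \cite[Appendix B]{BIM}. For a fixed curve we put
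\[
Ah=D_{c,h}f,\qquad V=3fT+f'c,\qquad Pa=3fa+A(ac)\quad (a\in C^\infty(S^1)).
\]
We call $P$ the \emph{radial operator}. Equivariance of $f$ gives $A(bT)=bf'$. Note also that $V\x c=-3fw$.

\subsection*{The induced presymplectic form}
The form $\Th^\id_c(h)=\int\det(c,c_\theta,h)d\theta$, which belongs to $f=1$, is defined on all of $C^\infty(S^1,\R^3)$.

\begin{proposition}[The form $\Om^f$]\label{prop:formula}
Let $f$ be a weight and $\Psi(c)=f_c^{1/3}c$. Then $\Th^f=\Psi^*\Th^\id$ and $\Om^f=\Psi^*\Om^\id$. Moreover
\begin{align}
\Om^f_c(h,k)&=\int\Big(\big\langle V\x h-(Ah)w,k\big\rangle+\langle w,h\rangle Ak\Big)ds,\label{eq:Om}\\
\Om^f_c(h,ac)&=\int\langle w,h\rangle\,Pa\,ds .\label{eq:radial}
\end{align}
Vertical fields lie in the kernel of $\Om^f_c$, and so does $ac$ if $Pa=0$.
\end{proposition}

\begin{proof}
With $\phi=f^{1/3}$ we have
\[
\det\big(\phi c,\ \phi c_\theta+\phi_\theta c,\ \phi h+(D_{c,h}\phi)c\big)=f\det(c,c_\theta,h),
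\]
which is the first claim. Differentiating $\Th^f_c(k)=\int f\det(c,c_\theta,k)d\theta$ and antisymmetrizing gives
\begin{multline*}
\Om^f_c(h,k)=\int\Big(2f\det(T,h,k)-f\det(c,h',k)-f\det(c,h,k')\\
-(Ah)\langle w,k\rangle+\langle w,h\rangle Ak\Big)ds .
\end{multline*}
Integration by parts replaces the second and third terms by $\det((fc)',h,k)$, and \eqref{eq:Om} follows. Since $\det(V,h,c)=3f\langle w,h\rangle$, we get \eqref{eq:radial}. Finally $V\x bT=bf'w=A(bT)w$ and $\langle w,T\rangle=0$.
\end{proof}

For a local weight, $P$ is a differential operator. Let $P^*$ be its formal adjoint with respect to $ds$.

\begin{theorem}[A criterion for non-degeneracy]\label{thm:crit}
Let $f$ be a local weight, and let $c$ be a curve along which $V$ has no zero. Then $\bar\Om^f$ is non-degenerate at $c$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $P$ and $P^*$ are injective on $C^\infty(S^1)$;
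\item $P=pD_s^2+qD_s+r$ with $p\le0<r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Case (a): Let $h$ be in the kernel of $\Om^f_c$. By \eqref{eq:radial} we have $P^*\langle w,h\rangle=0$, so $\langle w,h\rangle=0$. Now \eqref{eq:Om} gives $V\x h=(Ah)w$, that is, $V\x(h+\frac{Ah}{3f}c)=0$. As $V$ has no zero, there is a smooth function $b$ with
\[
h=bV-\frac{Ah}{3f}\,c=3fbT+ac,\qquad a:=bf'-\frac{Ah}{3f}.
\]
Then $Pa=3fa+Ah-3fbf'=0$. Hence $a=0$ and $h$ is vertical.

Case (b): At a positive maximum of $a$ we have $Pa>0$. Applying this to $\pm a$ shows that $P$ is injective. Suppose that $P^*u=(pu)''-(qu)'+ru=0$ and that $u$ is positive somewhere. If $u>0$ everywhere, integration gives $\int ru\,ds=0$, which is impossible. Otherwise we integrate over a component $(s_0,s_1)$ of $\{u>0\}$ and obtain
\[
0=(pu')(s_1)-(pu')(s_0)+\int_{s_0}^{s_1}ru\,ds>0,
\]
because $u'(s_0)\ge0\ge u'(s_1)$. So $P^*$ is injective too, and (a) applies.
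\end{proof}

\section{Symplectic structures induced by conformal factors}\label{sec:conf}

In this section $f_c=\la(c)$ is constant along each curve. We do not assume that $\la$ has a gradient.

\begin{theorem}[Conformal factors]\label{thm:conf}
The form $\bar\Om^\la$ is non-degenerate at $c$ if and only if $3\la(c)+D_{c,c}\la\neq0$. If this holds for all $c$, then $\Psi$ induces a symplectomorphism from $(B_i,\bar\Om^\la)$ onto an open subset of $(B_i,3\bar\Om^{\rm MW})$.
\end{theorem}

\begin{proof}
Here $\Psi$ is an equivariant map from $\Imm$ to itself, and
\[
D_{c,h}\Psi=\la^{1/3}\Big(h+\frac{D_{c,h}\la}{3\la}\,c\Big).
\]
If $3\la+D_{c,c}\la\ne0$, this linear map is bijective and maps the vertical fields onto themselves. So $\bar\Om^\la$ inherits non-degeneracy at $c$ from the MW form. Otherwise $P1=0$, and the field $c$ lies in the kernel. It is not vertical, because $w\neq0$ where $|c|$ is maximal.

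The equation $\Psi(c)=\tilde c$ means that $c=t\tilde c$ with $t>0$ and $t^3\la(t\tilde c)=1$. If the condition holds everywhere, the $t$-derivative of $t^3\la(t\tilde c)$ never vanishes. Hence there is at most one solution $t$. By the implicit function theorem for one real unknown, it exists for an open set of $\tilde c$ and is smooth in $\tilde c$.
\end{proof}

\begin{remark}
The hypotheses of \cite[Theorem 3.2(a), Corollary 4.1(a)]{BIM} must therefore be understood pointwise. For example, $\la=\exp(-\ell)$ gives a form that is degenerate exactly at the curves of length $3$.
\end{remark}

\begin{corollary}[Hamiltonian vector fields]
Let $\Phi(\ell)$ be non-constant, with $3\Phi+\ell\Phi_\ell$ nowhere zero. Then neither of the spaces of Hamiltonian vector fields of $\bar\Om^{\rm MW}$ and of $\bar\Om^{\Phi(\ell)}$ contains the other.
\end{corollary}

\begin{proof}
Regard $v\in\R^3\setminus\{0\}$ as a constant vector field on $\Imm$, and let $H(c)=\frac12\int\det(v,c_\theta,c)d\theta$. Then $\mathcal L_v\Th^\id=dH$ and $i_v\Om^\id=-3\,dH$. Thus $v$ is Hamiltonian for the MW form, while
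\[
\mathcal L_v\Om^{\Phi(\ell)}=\Phi_\ell\,dH\wedge d\ell .
\]
The $L^2$-gradients of $H$ and $\ell$ are $v\x T$ and $-K$. They are linearly independent at every circle in a plane parallel to $v$. So $v$ does not preserve $\bar\Om^{\Phi(\ell)}$.

Conversely, $\Psi^*v$ is Hamiltonian for $\bar\Om^{\Phi(\ell)}$. Define the non-constant function $\tilde\Phi$ by $\tilde\Phi(\Phi(\ell)^{1/3}\ell)=1/\Phi(\ell)$. Then $\Om^\id=\Psi^*\Om^{\tilde\Phi(\ell)}$, and so $\mathcal L_{\Psi^*v}\Om^\id=\Psi^*\mathcal L_v\Om^{\tilde\Phi(\ell)}\ne0$.
\end{proof}

\section{Degeneracy for curvature weighted metrics}\label{sec:deg}

We say that a weight has \emph{unbounded kernel} if, for every $d$ and every knot type, there is an embedded curve of that type at which the kernel of $\bar\Om^f$ has dimension at least $d$. The kernel vectors that we construct are supported on a short arc. They arise from a dimension count.

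\subsection*{Counting compactly supported solutions}
Consider an equation
\begin{equation}\label{eq:ode}
p_Na^{(N)}+p_{N-1}a^{(N-1)}+\dots+p_0a=0,\qquad N\ge2,
\end{equation}
with smooth coefficients on an open interval. Let $s_0$ be a zero of $p_N$ with $p_{N-1}(s_0)\neq0$. We call $s_0$
\begin{itemize}
\item a \emph{sink} if $p_N'(s_0)=0$ and $(s-s_0)\,p_Np_{N-1}<0$ for all $s\ne s_0$ near $s_0$;
\item a \emph{source} if $p_N'(s_0)p_{N-1}(s_0)>0$.
\end{itemize}

\begin{lemma}[Sinks and sources]\label{lem:count}
Let $s_-<s_+$ be sinks, and suppose that the zeros of $p_N$ in $[s_-,s_+]$ consist of $n_+$ sinks and $n_-$ sources. Then the smooth solutions of \eqref{eq:ode} with support in $[s_-,s_+]$ form a space of dimension at least $n_+-n_--N$.
\end{lemma}

\begin{proof}
\emph{Sinks.} Let $0$ be a sink. We claim that every solution on one side of $0$ is smooth up to $0$. The definition of a sink is invariant under $s\mapsto-s$, so we consider the right side. Differentiating \eqref{eq:ode} $j$ times gives
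\begin{equation}\label{eq:diff}
p_Nb'+(p_{N-1}+jp_N')\,b=R_j,\qquad b=a^{(N-1+j)},
\end{equation}
where $R_j$ is a combination of the lower derivatives of $a$ with smooth coefficients. On a small interval $(0,\delta]$, depending on $j$, the coefficient of $b$ is bounded away from zero and has the sign opposite to that of $p_N$. If the maximum of $|b|$ over $[s,\delta]$ is attained at a point other than $\delta$, then $bb'\le0$ there, so the two terms on the left of \eqref{eq:diff} cannot have opposite signs. Hence
\[
\max_{[s,\delta]}|b|\le|b(\delta)|+C\max_{[s,\delta]}|R_j| ,
\]
with $C$ independent of $s$ and of small $\delta$. For $j=0$, integration from $\delta$ gives $\max|R_0|\le C_\delta+C'\delta\max|b|$, with $C'$ independent of $\delta$. Taking $\delta$ small, we find that $a^{(N-1)}$ is bounded near $0$. By induction on $j$ all derivatives of $a$ are bounded, which proves the claim.

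Evaluating \eqref{eq:diff} at $0$ shows that $a(0),\dots,a^{(N-2)}(0)$ determine all derivatives at $0$. So two one-sided solutions join smoothly as soon as these $N-1$ values agree.

\emph{Sources.} Let $0$ be a source. With $b=a^{(N-1)}$, the equation reads $sb'+(\mu+s\psi)b=R$ near $0$. Here $\mu>0$ is constant, $\psi$ is smooth, and $R$ is a smooth combination of $a,\dots,a^{(N-2)}$. Put $E=\exp\int_0^s\psi$ and consider
\[
(Eb)(s)=\int_0^1t^{\mu-1}(ER)(ts)\,dt .
\]
For prescribed $a(0),\dots,a^{(N-2)}(0)$, this is a fixed point problem for a contraction in $b\in C^0[-\delta,\delta]$ if $\delta$ is small. The solution is smooth, since $R$ has one more derivative than $b$, and it solves \eqref{eq:ode}. Thus the $2N$-dimensional space of pairs of one-sided solutions contains an $(N-1)$-dimensional space of pairs that join smoothly.

\emph{The count.} The zeros cut $[s_-,s_+]$ into $n_++n_--1$ intervals, each carrying $N$ independent solutions. We impose $N+1$ linear conditions at each source and $N-1$ at each sink. At $s_\pm$ these are the conditions for joining the zero solution. The remaining dimension is at least
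\[
(n_++n_--1)N-(N-1)n_+-(N+1)n_-=n_+-n_--N.\qedhere
\]
\end{proof}

\begin{lemma}[From arcs to knots]\label{lem:close}
Let $f_c=\rho(\ell(c),c',\dots,c^{(N)})$ and $\ell_0>0$. Let $V$ and $A^0$ be the field $V$ and the operator $A$ of the local weight $\rho(\ell_0,\cdot)$. Suppose that for every $d$ there is an embedded arc of length less than $\ell_0/4$ with a $d$-dimensional space of compactly supported fields $h$ that satisfy
\begin{equation}\label{eq:null}
\langle w,h\rangle=0,\qquad V\x h=(A^0h)\,w,
\end{equation}
and among which only $h=0$ is vertical. Then $f$ has unbounded kernel.
\end{lemma}

\begin{proof}
Close the arc up by returning along a nearby parallel copy. Then tie a small knot into the new part, and lengthen that part until the total length is $\ell_0$. This gives an embedded curve of any prescribed knot type. Extend the fields $h$ by zero. On the subspace where $D_{c,h}\ell=0$, which has codimension at most one, we have $Ah=A^0h$. By \eqref{eq:Om} this subspace lies in the kernel of $\Om^f_c$.
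\end{proof}

\subsection*{The classification}

\begin{theorem}[Weights depending on length and curvature]\label{thm:main}
Let $n\ge0$, let $\Phi\colon\R_{>0}\x\R_{\ge0}\x\R^n\to\R_{>0}$ be smooth, and let
\[
f=\Phi(\ell,\ka^2,D_s\ka^2,\dots,D_s^n\ka^2).
\]
\begin{enumerate}[label=(\alph*)]
\item If $\Phi$ is not a function of $\ell$ alone, then $f$ has unbounded kernel.
\item The form $\bar\Om^f$ is symplectic if and only if $\Phi=\Phi(\ell)$ and $3\Phi+\ell\Phi_\ell$ has no zero. In that case it is symplectomorphic to $3\bar\Om^{\rm MW}$ on an open subset of $B_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (b) follows from (a) and Theorem \ref{thm:conf}. For (a), choose $\ell_0$ such that $\Phi(\ell_0,\cdot)$ is not constant, and freeze $\ell=\ell_0$. Write $\Phi_j$ for the partial derivative with respect to $y^{(j)}$. After lowering $n$, we may assume that $\Phi_n\ne0$ at a point $Y_0$ whose first coordinate $y$ is positive. We construct arcs as in Lemma \ref{lem:close}. They wind rapidly and run almost radially away from the origin.

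\emph{Step 1: the scalar data.} Put
\[
\vartheta(x)=x+\tfrac12\sin2x,\qquad Z(x)=\int_0^x\cos\vartheta(t)\,dt .
\]
The function $\vartheta$ is odd and strictly increasing, fixes the points of $\frac\pi2\Z$, and satisfies $\vartheta(\pi-x)=\pi-\vartheta(x)$. Hence $\cos\vartheta$ has the sign of $\cos x$, the function $Z$ is odd, and $Z(\pi-x)=Z(x)$. It follows that $Z$ is periodic, has the sign of $\sin x$, and has only simple zeros. In particular $\sin\vartheta/Z$ is smooth. Since $\vartheta_x=2\cos^2x$, the derivative of $\cos\vartheta$ vanishes at every zero of $\cos\vartheta$.

For $0<\ep\le1$ we solve the following system for functions $y,\sigma,x$ of $s$, where $f=\Phi(\ell_0,y,\dots,y^{(n)})$ and $\ka=\sqrt y$:
\begin{equation}\label{eq:system}
3f+\sigma f'=0,\qquad \sigma'=1-\ep\ka Z(x)\cos\vartheta(x),\qquad x'=\sigma\ka/\ep .
\end{equation}
The initial data are $(y,\dots,y^{(n)})=Y_0$, $\sigma=1$ and $x=0$. Near these data the first equation can be solved for $y^{(n+1)}$, and the derivatives of $y,\dots,y^{(n)},\sigma$ are bounded uniformly in $\ep$ and $x$. So the solution exists on an interval $[0,\delta]$ with $\delta<\ell_0/4$ independent of $\ep$. For small $\delta$, the functions $\sigma$, $y$ and $|\Phi_n|$ have positive lower bounds there, independent of $\ep$. Consequently $x(\delta)\to\infty$ as $\ep\to0$.

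\emph{Step 2: the arc.} Define the smooth functions
\[
\zeta=-\ep Z(x),\qquad k_1=\ka\cos\vartheta(x),\qquad k_2=\ka\sin\vartheta(x),\qquad
\omega=\frac{\sigma\ka\sin\vartheta(x)}{\ep Z(x)} .
\]
Let $(T,\nu,\tilde\nu)$ be an orthonormal frame solving
\[
T'=k_1\nu+k_2\tilde\nu,\qquad \nu'=-k_1T+\omega\tilde\nu,\qquad \tilde\nu'=-k_2T-\omega\nu,
\]
and set $c=\sigma T+\zeta\nu$. By \eqref{eq:system},
\[
c'=(\sigma'-\zeta k_1)T+(\sigma k_1+\zeta')\nu+(\sigma k_2+\zeta\omega)\tilde\nu=T .
\]
So $c$ has unit speed, its squared curvature is $y$, and $\langle c,T\rangle=\sigma$. It is embedded because $(|c|^2)'=2\sigma>0$. Moreover $w=\zeta\,\nu\x T$, and the first equation of \eqref{eq:system} gives $V=f'\zeta\nu$. Every field $h=\eta\nu$ therefore satisfies $\langle w,h\rangle=0$ and $V\x h=0$. For such fields, \eqref{eq:null} follows from the scalar equation $A^0(\eta\nu)=0$.

\emph{Step 3: the scalar equation.} For $h=\eta\nu$ we have $e=-k_1\eta$, and \eqref{eq:var} gives
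\[
D_{c,h}y=2k_1\eta''+4k_2\omega\,\eta'+(\cdots)\eta .
\]
By \eqref{eq:var} again, $D_{c,h}(y^{(j)})$ differs from $(D_{c,h}y)^{(j)}$ by terms of order less than $j$ in $\eta$. Thus $A^0(\eta\nu)=0$ has the form \eqref{eq:ode} with $N=n+2$ and
\[
p_N=2\Phi_nk_1,\qquad p_{N-1}=\Phi_n(4k_2\omega+2nk_1')+2\Phi_{n-1}k_1\qquad(\Phi_{-1}:=0).
\]
The zeros $s_0$ of $p_N$ are the points where $x\in\frac\pi2+\pi\Z$. There $k_1=k_1'=0$, so $p_N'=0$ and $p_{N-1}=4\Phi_n\sigma y/(\ep Z)\neq0$. Near $s_0$ the product $p_Np_{N-1}$ has the sign of $\cos x\sin x$, which is the sign of $s_0-s$. Hence every zero of $p_N$ is a sink.

The number of sinks in $(0,\delta)$ tends to infinity as $\ep\to0$. By Lemma \ref{lem:count}, so does the dimension of the space of compactly supported solutions $\eta$. The fields $\eta\nu$ are normal to the arc, and Lemma \ref{lem:close} completes the proof.
\end{proof}

\begin{corollary}[The Michor-Mumford weight]
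For every $C>0$ the weight $1+C\ka^2$ has unbounded kernel. Its Liouville form is not scale invariant, being a sum of non-zero forms homogeneous of degrees $3$ and $1$. So the conjecture in \cite[Open Problem 5.5]{BIM} is false.
\end{corollary}

\subsection*{Weights involving the torsion}
Let $N\ge3$, and fix the derivatives $J=(c',\dots,c^{(N-1)})$ of a unit speed curve at a point. The possible values of $c^{(N)}$ form an affine plane $\mathbb A_J$ parallel to $T^\perp$.

\begin{theorem}[Weights of higher order]\label{thm:top}
Let $f_c=\rho(\ell(c),c',\dots,c^{(N)})$ with $N\ge3$. Suppose that, for some $\ell_0$ and $J$, the maximum or the minimum of $\rho(\ell_0,J,\cdot)$ on some closed disc in $\mathbb A_J$ is not attained on the boundary. Then $f$ has unbounded kernel.
\end{theorem}

The hypothesis holds if $\rho(\ell_0,J,\cdot)$ has a strict local extremum or tends to infinity at infinity. An example is $1+\sum_{j\le N}C_j|D_s^jc|^2$ with $C_j\geq0$ and $C_N>0$.

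\begin{proof}
Freeze $\ell=\ell_0$. A field $h=ac$ satisfies \eqref{eq:null} whenever $Pa=0$, so we study $P$. Induction on $j$ in \eqref{eq:var} gives
\[
D_{c,h}c^{(j)}=h^{(j)}-\sum_{i=1}^j\binom ji e^{(i-1)}c^{(j-i+1)} .
\]
For $h=ac$ we have $e=\sigma a'+a$. Up to terms of order at most $N-2$ in $a$, we obtain
\[
D_{c,h}c^{(N)}=a^{(N)}c^\perp-a^{(N-1)}\big((N-1)mT+N\sigma K\big),\qquad
D_{c,h}c^{(N-1)}=a^{(N-1)}c^\perp .
\]
Since $m=\langle c^\perp,K\rangle$, the two leading coefficients of $P$ are
\begin{equation}\label{eq:top}
p_N=\langle\xi,c^\perp\rangle,\qquad p_{N-1}=-N\sigma\langle\xi,K\rangle+\langle\xi_1,c^\perp\rangle .
\end{equation}
Here $\xi\in T^\perp$ is the gradient of $\rho$ on $\mathbb A_J$, and $\xi_1$ is a smooth function of $c',\dots,c^{(N)}$ only.

The hypothesis is open in $J$, so we may assume $K\ne0$. By Sard's theorem, the disc contains a closed regular level curve $z(x)$, $x\in\R/2\pi\Z$, of $\rho$. Along it $\xi$ has winding number $\pm1$. By Sard's theorem again, there is a unit vector $\nu\perp T$, not parallel to $K$, such that $\langle\xi,\nu\rangle$ has only simple zeros $x_i$ on this curve. At these points $\langle\xi,K\rangle\ne0$. The signs of $\langle\xi,K\rangle\,\p_x\langle\xi,\nu\rangle$ at the $x_i$ add up to $\pm2$, and we orient the curve so that the sum is $2$.

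Choose the position $c_0=\sigma_0T+\nu$, with $\sigma_0>0$ so large that $p_{N-1}$ in \eqref{eq:top} has the sign of $-\langle\xi,K\rangle$ at each $x_i$. Call $x_i$ \emph{good} if $p_{N-1}\p_xp_N<0$ there. The good zeros outnumber the others by two.

Extend the loop smoothly to loops $z(S,x)\in\mathbb A_{\tilde J}$ for the states $S=(c,\tilde J)$ near $S_0=(c_0,J)$. Then \eqref{eq:top} defines functions $p_N(S,x)$ and $p_{N-1}(S,x)$. Simple zeros persist. After an $S$-dependent reparametrization of the loops, we may therefore assume that the zeros of $p_N(S,\cdot)$ are exactly the $x_i$, and that the signs of $\p_xp_N$ and $p_{N-1}$ at $x_i$ do not depend on $S$. Let $\chi\colon\R\to\R$ be smooth and strictly increasing, with $\chi(x+2\pi)=\chi(x)+2\pi$ and $\chi(x_i)=x_i$, and with derivative vanishing exactly at the good $x_i$. Solve
\[
c^{(N)}=z\big(S(s),\chi(s/\ep)\big),\qquad S(s)=(c,c',\dots,c^{(N-1)})(s),\qquad S(0)=S_0 .
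\]
This is a differential equation on the manifold of jets of unit speed curves, and its right side is bounded independently of $\ep$. So the solution exists and stays near $S_0$ on an interval $[0,\delta]$, with $\delta<\ell_0/4$ independent of $\ep$. There $\sigma>0$ and $w\ne0$. Thus the arc is embedded, and $ac$ is vertical only for $a=0$.

The zeros of $p_N$ along the arc are the points where $s/\ep\equiv x_i$ modulo $2\pi$. Near such a point, $p_N$ is $\chi(s/\ep)-x_i$ (for the appropriate lift of $x_i$) times a smooth factor with the sign of $\p_xp_N$. So the good zeros give sinks and the others give sources. Each period contributes $2$ to $n_+-n_-$, and the number of periods tends to infinity as $\ep\to0$. Lemmas \ref{lem:count} and \ref{lem:close} finish the proof.
\end{proof}

\begin{question}\label{q:open}
Is $\bar\Om^f$ degenerate for every non-constant local weight that is invariant under Euclidean motions? Such weights of order at most two are functions of $\ka$. The weight $1+\ka^4\tau^2$, where $\tau$ is the torsion, is covered by neither Theorem \ref{thm:main} nor Theorem \ref{thm:top}.
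\end{question}

\section{Generic non-degeneracy for curvature weighted metrics}\label{sec:gen}

Let $f=\Phi(\ka^2)$ with $\Phi\in C^\infty(\R_{\ge0},\R_{>0})$. By \eqref{eq:var} the radial operator is
\begin{equation}\label{eq:P}
Pa=\Phi_y\,(2ma''-4y\sigma a'-2ya)+3\Phi a .
\end{equation}
Where $\Phi_y\ne0$ we put $\Gamma(y)=3\Phi/\Phi_y-2y$, so that
\begin{equation}\label{eq:PG}
Pa=\Phi_y\,(2ma''-4y\sigma a'+\Gamma a).
\end{equation}
The function $P1=3\Phi-2y\Phi_y$ measures the failure of scale invariance of $\Th^f$. It vanishes on an interval of values of $y$ exactly when $\Phi=Cy^{3/2}$ there.

\begin{theorem}[Generic non-degeneracy]\label{thm:generic}
The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\bar\Om^{\Phi(\ka^2)}$ is non-degenerate on a residual subset of $\Imm$.
\item $\bar\Om^{\Phi(\ka^2)}$ is non-degenerate on a dense subset of $\Imm$.
\item There is no open interval on which $\Phi(y)=Cy^{3/2}$ with a constant $C$.
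\end{enumerate}
If (c) holds and $\Phi_y$ has no zero in $\R_{>0}$, then the form is non-degenerate on an open dense set.
\end{theorem}

We use the following case of Thom's transversality argument, cf.\ \cite{GG}. Let $\mathcal J^r=(\R^3)^{r+1}$ be the space of $r$-jets $j^rc=(c,c_\theta,\dots,\p_\theta^rc)$.
\begin{enumerate}
\item[(T)] If $\iota\colon\Sigma\to\mathcal J^r$ is a smooth map from a manifold of dimension at most $\dim\mathcal J^r-2$, then $j^rc$ avoids $\iota(\Sigma)$ for a residual set of curves $c$.
\end{enumerate}
Indeed, let $\Pi$ be a finite-dimensional space of trigonometric polynomials that realizes every $r$-jet at every point. The triples $(g,\theta,z)\in\Pi\x S^1\x\Sigma$ with $j^r(c+g)(\theta)=\iota(z)$ form a manifold of dimension less than $\dim\Pi$, so its projection to $\Pi$ is a null set. This gives density. Avoiding the image of a compact subset of $\Sigma$ is an open condition, and countably many such subsets cover $\Sigma$.

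\begin{lemma}[Generic curves satisfy no second order relation]\label{lem:jets}
Let $O\subset\mathcal J^2$ be open, and let $F\colon O\x\R^d\to\R^d$ and $H\colon O\x\R^d\to\R$ be smooth. A residual set of curves $c$ has the following property. If on some open interval $j^2c$ lies in $O$ and a function $X$ satisfies
\[
X_\theta=F(j^2c,X),\qquad H(j^2c,X)=0,
\]
then $\p H/\p c_{\theta\theta}$ vanishes at $(j^2c,X)$ throughout that interval.
\end{lemma}

\begin{proof}
Let $H_0=H,H_1,\dots,H_{d+1}$ be the successive total derivatives of $H$, with $X_\theta$ replaced by $F$. They are functions on an open subset of $\mathcal J^{d+3}\x\R^d$. The function $H_j$ involves derivatives of $c$ of order at most $j+2$, and its gradient in $\p_\theta^{j+2}c$ is $\p H/\p c_{\theta\theta}$. Where this gradient is non-zero, the common zeros of the $H_j$ therefore form a submanifold $\Sigma$ of codimension $d+2$. Apply (T) to the projection $\Sigma\to\mathcal J^{d+3}$.
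\end{proof}

Let $\mathcal U\subset\Imm$ be the set of curves for which $\ka$ and $w$ have no zero and $m$ has only simple zeros. It is open, and it is dense by (T). On $\mathcal U$ the field $V$ has no zero, since $V\x c=-3fw$. Let $p=2\Phi_ym$ be the leading coefficient of $P$. For a variation $k$ of $c$ we write $\dot P=D_{c,k}P$.

\begin{lemma}[Solutions are sensitive to bending]\label{lem:bend}
Assume condition (c) of Theorem \ref{thm:generic}. A residual set of curves $c\in\mathcal U$ has the following property. Let $I$ be an open interval on which $p\ne0$, and let $a,u$ be non-trivial solutions of $Pa=0$ and $P^*u=0$ on $I$. Then there is a field $k$ with compact support in $I$ such that $\langle k',T\rangle=0$ and $\int u\,\dot Pa\,ds\ne0$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:jets} finitely many times, with $O=\{p\ne0\}$ and with functions $F,H$ that depend on $\Phi$ only. We take $c$ in the intersection of the resulting residual sets. The choices $F=0$ and $H=m-X$ or $H=y-X$ show that neither $m$ nor $y$ is constant on $I$. The zeros of $a$ and $u$ in $I$ are isolated.

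Suppose that all the integrals vanish. Let $\phi\in C_c^\infty(I)$ satisfy $\int\phi c\,ds=0$. Let $R$ be the compactly supported primitive of $\phi c$, and put $k=R\x c$. Then $k'=R\x T$, so $\langle k',T\rangle=0$ and $\langle k,c\rangle=0$. Hence $D_s$, $\sigma=\frac12(|c|^2)'$ and $m=\sigma'-1$ are unchanged to first order, while $D_{c,k}y=2\phi\langle w,K\rangle$. By \eqref{eq:PG},
\[
\int\phi\,\langle w,K\rangle\,\Phi_yu\,(\Gamma_ya-4\sigma a')\,ds=0
\]
for all such $\phi$. Put $v=m\Phi_yu$. It follows that there is a constant vector $B\in\R^3$ with
\begin{equation}\label{eq:H}
v\,(\Gamma_ya-4\sigma a')\,\frac{\langle w,K\rangle}{\langle c^\perp,K\rangle}-\langle B,c\rangle=0\quad\text{on }I .
\end{equation}
With $v_1=v'+2y\sigma v/m$, the equation $P^*u=0$ reads $v_1'=-\Gamma v/(2m)$. So $X=(a,a',v,v_1,B)$ solves a system whose coefficients depend on $j^2c$ only, and Lemma \ref{lem:jets} applies to \eqref{eq:H}. Rotating $K$ about $T$ changes only the quotient in \eqref{eq:H}. Up to sign, this quotient is the tangent of the angle from $c^\perp$ to $K$, so its derivative under the rotation is non-zero. We conclude that $v(\Gamma_ya-4\sigma a')=0$, and hence
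\[
\Gamma_y(y)\,a-4\sigma a'=0\quad\text{on }I .
\]
Applying Lemma \ref{lem:jets} to this relation gives $\Gamma_{yy}(y)a=0$. So $\Gamma(y)=4by+b_1$ along $I$, with constants $b$ and $b_1$.

Now $\sigma a'=ba$, and differentiation gives $\sigma^2a''=b(b-1-m)a$. Inserting both into \eqref{eq:PG} yields
\[
2bm(b-1-m)+b_1\sigma^2=0\quad\text{on }I .
\]
A last application of Lemma \ref{lem:jets}, with $X=(b,b_1)$ and $F=0$, gives $b(b-1-2m)=0$. Since $m=\sigma'-1$ is not constant, we get $b=0$ and then $b_1=0$. Thus $\Gamma$ vanishes on the non-trivial interval $y(I)$, contrary to (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Baire's theorem shows that (a) implies (b). If $\Phi=Cy^{3/2}$ near $y_0>0$, then $P1=0$ for all curves near a circle of squared curvature $y_0$. At these curves the non-vertical field $c$ lies in the kernel. So (b) implies (c).

Assume (c). By Theorem \ref{thm:crit}, it suffices to show that $P$ and $P^*$ are injective for a residual set of curves in $\mathcal U$.

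\emph{Step 1: generic curves.} At a zero of $m$ put $\mu=2y\sigma/m'$. Call $c\in\mathcal U$ \emph{generic} if it has the property in Lemma \ref{lem:bend} and if, at every zero of $m$, the number $\mu$ is not an integer and $y$ is not an endpoint of a component of $\{\Phi_y\neq0\}\subset\R_{>0}$. The last two requirements exclude countably many submanifolds of codimension two in $\mathcal J^3$. So by (T) the generic curves form a residual set. For integers $M\geq4$, let $\mathcal U_M\subset\mathcal U$ be the open set on which $|\mu|<M-3$ at all zeros of $m$. These sets cover $\mathcal U$.

\emph{Step 2: uniqueness at the ends.} Let $c\in\mathcal U_M$ be generic, and let $s_0$ be an end of a component $I\ne S^1$ of $\{p\ne0\}$. We claim that any two solutions of $Pa=0$ near $s_0$ in $I$ that are $C^M$ up to $s_0$ are linearly dependent, and likewise for $P^*$.

For $P$ let $W$ be the Wronskian of the two solutions. For $P^*$ let it be the Wronskian of the two functions $\Phi_yu$. Then $W$ is $C^{M-1}$ up to $s_0$, and in the two cases
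\[
mW'=2y\sigma W,\qquad\text{respectively}\qquad mW'=-(2m'+2y\sigma)W .
\]
If $m(s_0)=0$, then $\Phi_y\neq0$ at $s_0$ by genericity. A non-zero $W$ would be $|s-s_0|^\mu$, respectively $|s-s_0|^{-\mu-2}$, times a smooth function without zeros. These exponents are non-integers less than $M-1$, so $W=0$. If $m(s_0)\ne0$, then $\Phi_y=0$ at $s_0$. There $\Phi_yu$ vanishes, and so does $a$, by \eqref{eq:P}. Hence $W(s_0)=0$. The equation for $W$ is regular at $s_0$, so again $W=0$.

\emph{Step 3: a countable cover.} Fix $M$, an integer $n$, and a point $\theta_0$ in a countable dense subset of $S^1$. Consider the open set of $c\in\mathcal U_M$ with $p(\theta_0)\ne0$. Let $\mathcal D$ be the subset on which $Pa=0$ has a solution on $S^1$ with $a(\theta_0)=1$ and $\|a\|_{C^{M,1}}\le n$. Define $\mathcal D^*$ in the same way with $P^*$. Both sets are relatively closed by the Arzel\`a-Ascoli theorem.

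On an open set where $p\equiv0$ we have $\Phi_y\equiv0$, and hence $P=P^*=3\Phi$. So a non-trivial solution is non-zero at some point where $p\ne0$. The countably many sets $\mathcal D$ and $\mathcal D^*$ therefore contain all curves of $\mathcal U$ at which $P$ or $P^*$ is not injective. It remains to show that none of them contains a non-empty open set $\mathcal O$.

\emph{Step 4: perturbation.} Suppose first that $p$ has no zero for some curve in $\mathcal O$. Near this curve $\dim\ker P=\dim\ker P^*\geq1$, and this dimension is upper semicontinuous. Choose a generic $c$ near which it is constant, and non-zero functions $a\in\ker P$ and $u\in\ker P^*$. For any $k$, the monodromy matrix minus the identity has constant rank along $c+tk$. So $a$ extends to a smooth family of periodic solutions $a_t$. Differentiation gives $P\dot a+\dot Pa=0$, and hence $\int u\dot Pa\,ds=0$. This contradicts Lemma \ref{lem:bend}.

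Otherwise choose a generic $c\in\mathcal O$, and let $I\neq S^1$ be the component of $\{p\ne0\}$ containing $\theta_0$. Assume that $\mathcal O\subset\mathcal D$, and let $a$ be the corresponding solution. The boundary form $\mathcal B$ in Green's identity $uPa-aP^*u=\mathcal B(u,a)'$ is constant on $I$ for solutions. As the solutions of $P^*u=0$ on $I$ form a two-dimensional space, there is a non-trivial one with $\mathcal B(u,a)=0$.

Let $k$ have compact support in $I$, with $\langle k',T\rangle=0$. For small $t$, the curve $c+tk$ lies in $\mathcal D$ and so has a solution $a_t$ that is non-trivial on $I$. Its leading coefficient has no zero in $I$, and its radial operator equals $P$ near the ends of $I$. By Step 2 we can rescale $a_t$ so that $a_t=a$ near the left end. Then $a_t|_I$ is smooth in $t$. By Step 2 again, $a_t$ is a multiple of $a$ near the right end. So $\mathcal B(u,\dot a)$ vanishes near both ends, and
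\[
\int_Iu\,\dot Pa\,ds=-\int_Iu\,P\dot a\,ds=0 .
\]
This contradicts Lemma \ref{lem:bend}. If $\mathcal O\subset\mathcal D^*$, we exchange the roles of $P$ and $P^*$. This is possible because $ds$ is unchanged to first order, so that $D_{c,k}(P^*)=(\dot P)^*$. We have proved (a).

\emph{Step 5: openness.} Suppose that $\Phi_y$ has no zero in $\R_{>0}$, and let $c\in\mathcal U_M$. Write $P$ or $P^*$ as $\tilde p\,\p_\theta^2+\tilde q\,\p_\theta+\tilde r$. At a zero of $\tilde p$, the quotient $\tilde q/\tilde p_\theta$ equals $-\mu$ or $\mu+2$. So $|\tilde p|+|\tilde q+j\tilde p_\theta|$ is positive on $S^1$ for all $j\ge M$.

Let $a$ be a smooth solution, and let $b=\p_\theta^{j+1}a$. Differentiate the equation $j-1$ times and $j$ times, and evaluate at a maximum of $|b|$, where $b_\theta=0$. This bounds both $|\tilde pb|$ and $|(\tilde q+j\tilde p_\theta)b|$ at that point by a multiple of $\|a\|_{C^j}$. Therefore
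\[
\|a\|_{C^{j+1}}\le C_j\|a\|_{C^j}\qquad(j\ge M),
\]
with constants that are uniform along any sequence of curves converging to $c$. Solutions for such a sequence, normalized in $C^M$, thus have a subsequence that converges smoothly to a non-zero solution for $c$. So the dense set on which $P$ and $P^*$ are both injective is open in $\mathcal U$.
\end{proof}

\begin{example}[The Michor-Mumford weight]
For $f=1+C\ka^2$ with $C>0$, the form $\bar\Om^f$ is non-degenerate on an open dense set. It is also non-degenerate at every curve with $\langle c,D_s^2c\rangle\le0$ throughout. Indeed, $P=2CmD_s^2-4Cy\sigma D_s+3+Cy$, so by Theorem \ref{thm:crit}(b) we only have to check that $V\ne0$ at the zeros of $w$. At such a point $c=\sigma T$, so $m$ attains its maximum $0$, and $0=m'=-\sigma y$. Hence $c=0$ or $y=y'=0$. In both cases $V=3fT$.
\end{example}

\section{Symplectic structures induced by weights of arbitrary order}\label{sec:new}

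The weights in Section \ref{sec:deg} are translation invariant. Without this symmetry there are local weights of high order that are symplectic everywhere.

\begin{theorem}[Polynomial weights]\label{thm:new}
For every $N\ge2$ there is an $O(3)$-invariant polynomial local weight $f\geq1$ of order exactly $N$ such that $\bar\Om^f$ is symplectic on all of $B_i$. For $N=2$ one can take $f=1+\det(c,D_sc,D_s^2c)^2$.
\end{theorem}

\begin{proof}
Where $w\ne0$, the spherical curve $c/|c|$ is immersed. Its arclength derivative and its geodesic curvature are
\[
D_t=\frac{|c|^2}{|w|}D_s,\qquad \ka_g=\frac{|c|^3\langle w,K\rangle}{|w|^3} .
\]
By induction $D_t^n\ka_g=|c|\,Q_n/|w|^{3n+3}$, where $Q_0=|c|^2\langle w,K\rangle$ and
\[
Q_{n+1}=\sigma|w|^2Q_n+|c|^2|w|^2Q_n'-(3n+3)|c|^2\langle w,w'\rangle Q_n .
\]
So $Q_n$ is a polynomial in $c,\dots,c^{(n+2)}$, with highest order term $|c|^{2n+2}|w|^{2n}\langle w,c^{(n+2)}\rangle$. It is $O(3)$-invariant up to sign. For $n=N-2$ put
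\[
f=1+|c|^2|w|^2Q_n^2 .
\]
Where $w\neq0$, this equals $1+|w|^{6n+8}(D_t^n\ka_g)^2$. A radial variation $ac$ leaves $c/|c|$ unchanged, and $D_{c,ac}w=(a-\sigma a')w$. Hence
\[
Pa=3fa+(6n+8)(f-1)(a-\sigma a').
\]
This formula also holds where $w=0$, because there the polynomial $f$ takes its minimum $1$. For the same reason $f'=0$ and $V=3T$ at these points. Elsewhere $V\x c=-3fw\ne0$. So Theorem \ref{thm:crit}(b) applies at every curve, with $p=0$.

For $f=1+\det(c,T,K)^2=1+|w|^6|c|^{-6}\ka_g^2$, the same computation gives $Pa=3fa-6(f-1)\sigma a'$, and we conclude in the same way.
\end{proof}

\end{document}
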